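\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\z}{{\bf z}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An exponentially accurate normal form for semi-geostrophic
particle motion from a single transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the exponentially accurate normal form of
Cotter and Reich for a fluid particle in the semi-geostrophic limit.
The usual long sequence of coordinate changes is replaced by one
symplectic flow, whose generator is an explicit time integral of the
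potential along the exact trajectories. The exponential bound then
follows from the Schwarz lemma, and no estimate has to be iterated.

The proof applies to analytic perturbations of any periodic linear
Hamiltonian flow. In particular it covers particle methods for the
shallow-water equations with analytic shape functions.
\end{abstract}

\section{Introduction}

At small Rossby number $\eps$, a particle in a rotating shallow-water
flow performs fast inertial oscillations about a slow geostrophic
drift. Cotter and Reich \cite[Theorem 2.1]{CR} showed that, for an
analytic layer depth, a near-identity symplectic change of coordinates
separates the two motions up to an error of size $e^{-c/\eps}$. It
follows that balance persists for exponentially long times, which
complements the variational asymptotics of Oliver \cite{Oliver}.

Results of this type go back to Neishtadt \cite{Neishtadt}; see also
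\cite{BGG,Poeschel}. His method, which is followed in \cite{CR} and is
still in current use \cite{FW}, composes about $1/\eps$ transformations
on as many nested domains. Bounds on the normal form and on the
remainder must be carried through every step. Ramis and Sch\"afke
\cite{RS} instead prove Gevrey bounds for the formal series. Treschev
\cite{Treschev} obtains sharper exponents from a continuous
deformation, whose generator is found by solving a nonlinear evolution
equation with the method of majorants. The work closest to ours is that
of Gelfreich and Vieiro \cite{GV1,GV2,GV3}, who approximate a
near-identity map by the flow of an explicit weighted sum of its
iterates. They bound the error on a complex disc of parameter values,
find its order of vanishing at the centre, and apply the maximum
principle. Their construction produces no normalising transformation,
and its vector field needs a separate correction to become Hamiltonian.

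In this paper we apply that complex-analytic device to an explicit
symplectic transformation. The transformation is a flow in the
perturbation parameter, as in the methods of Deprit \cite{Deprit} and
Moser \cite{Moser}. The form of its generator, a weighted time integral
of the perturbation along the \emph{perturbed} flow, is borrowed from
quasi-adiabatic continuation in quantum mechanics \cite{HW,BH}. There
the weight is adapted to a spectral gap. Here we use an $n$-fold moving
average over the inertial period, and show that it normalises the
Hamiltonian to order $n$ with bounds that do not depend on $n$. We have
not found this argument in the literature. It uses one Cauchy estimate,
its domains are fixed, and its only induction counts powers of the
parameter.

Section \ref{model} describes the model, proves the normal form theorem
and recovers the persistence of balance. Section \ref{particles} treats
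particle methods, and section \ref{summary} is a summary. The appendix
removes an invariance assumption on the domain which is implicit in
\cite{CR}.

\section{A model system}\label{model}

A particle with position $\q\in\mathbb{R}^2$ and momentum
$\p\in\mathbb{R}^2$, moving in a layer of prescribed depth $V(\q)$,
obeys
\begin{equation}\label{eq:model}
\dot\p=J_2\p-\eps\nabla V(\q),\qquad \dot\q=\p,\qquad
J_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
in the scaling of \cite{CR}. Geostrophic balance is the relation
$\p=-\eps J_2\nabla V(\q)$.

\subsection{Hamiltonian formulation}

With $\z=(\p,\q)$, the system (\ref{eq:model}) is
$\dot\z=J\nabla H_\eps(\z)$, where
\[
H_s=K+sV,\qquad K=\tfrac12\p^T\p,\qquad
J=\begin{pmatrix}J_2&-I_2\\ I_2&0\end{pmatrix}.
\]
We write $X_g=J\nabla g$ and $\{f,g\}=\nabla f^TJ\nabla g$, and denote
the flow of $X_g$ by $\Phi_{t,g}$. The time $t$ is always real, but $s$
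and $\z$ may be complex. The flow of $K$ is
\[
\Phi_{t,K}(\p,\q)=\bigl(e^{J_2t}\p,\ \q+J_2(1-e^{J_2t})\p\bigr).
\]
The proof uses only that this flow is linear and $2\pi$-periodic. So
$J$ may be any constant invertible skew-symmetric matrix on
$\mathbb{R}^d$, $K$ any quadratic form with $\Phi_{2\pi,K}=\Id$, and
$V$ may depend on all of $\z$.

Fix a norm $|\cdot|$ on $\mathbb{C}^d$ that is preserved by
$\Phi_{t,K}$, such as $|\z|=\max_t\|\Phi_{t,K}\z\|$ with $\|\cdot\|$
the Euclidean norm. Let $B_r\KK$ be the union of the open complex balls
of radius $r$ centred on a set $\KK$. With the norm just given, this
set lies inside its Euclidean counterpart. We call $\KK$
\emph{invariant} if it is a union of orbits of $K$; then $B_r\KK$ is
invariant too.

Define the averaging operators
\[
A_gf=\frac1{2\pi}\int_{-\pi}^{\pi}f\circ\Phi_{t,g}\,dt,\qquad
P=A_K,\qquad Q=1-P.
\]
On an invariant domain, $P$ and $Q$ are complementary projections, and
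$\{Pf,K\}=0$.

\subsection{Exponentially accurate normal forms}\label{exponential}

For an integer $n\ge1$, let
\[
\langle u(t)\rangle=\frac1{(2\pi)^n}\int_{[-\pi,\pi]^n}
u(t_1+\dots+t_n)\,dt_1\cdots dt_n .
\]
This mean involves only times $|t|\le n\pi$, and it satisfies
\begin{equation}\label{eq:mean}
\langle t\rangle=0,\qquad \langle t^2\rangle=n\pi^2/3,\qquad
\langle f\circ\Phi_{t,g}\rangle=A_g^nf .
\end{equation}
The change of coordinates is defined by
\begin{equation}\label{eq:Psi}
F_s=-\Bigl\langle\int_0^tV\circ\Phi_{u,H_s}\,du\Bigr\rangle,\qquad
\frac{\partial\Psi_s}{\partial s}=X_{F_s}\circ\Psi_s,\qquad\Psi_0=\Id .
\end{equation}
The choice of $F_s$ makes the transformed Hamiltonian change with $s$
at the rate $A_{H_s}^nV$. Each of the $n$ averages will reduce the
oscillating part of this rate by one power of $s$.

\begin{theorem}\label{thm}
Let $\KK\subset\mathbb{R}^d$ be compact and invariant, and let $V$ be
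analytic in $B_r\KK$ and real at real points. Decreasing $r$ if
necessary, choose $L,M>0$ such that on $B_r\KK$ both $V$ and the
operator norm of $dV$ are bounded by $L$, and $|X_V|\le M$. Put
\[
c=\frac{r}{4\pi eM}.
\]
Then for all sufficiently small $\eps>0$ there is a real-analytic
symplectic change of coordinates
$\Psi_\eps:B_{r/4}\KK\to B_{r/2}\KK$ such that
\begin{equation}\label{eq:nf}
H_\eps\circ\Psi_\eps=K+\eps\,G+e^{-c/\eps}R,\qquad\{G,K\}=0 .
\end{equation}
On $B_{r/4}\KK$ we have
\[
|\Psi_\eps-\Id|\le C\eps,\qquad |G|\le L,\qquad |R|\le2eL\eps,
\]
with $C$ independent of $\eps$.
\end{theorem}

Invariance is not written into the statement in \cite{CR}, but the
proof there relies on it, since it bounds averages over whole orbits of
$K$ by suprema over $B_r\KK$. The appendix deduces (\ref{eq:nf}) for an
arbitrary compact set, so that the statement is also proved as it is
written.

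\begin{proof}
Put $\sigma=r/(4\pi nM)$ and let $s$ range over the complex disc
$|s|<\sigma$. We choose $n$ at the end.

\medskip\noindent\emph{Step 1: the transformation exists on this disc.}
Let $\z\in B_{3r/4}\KK$ and $|t|\le n\pi$. Since $\Phi_{t,K}$ is a
linear isometry, variation of constants gives
\[
|\Phi_{t,H_s}(\z)-\Phi_{t,K}(\z)|\le M|st|<r/4
\]
as long as the trajectory remains in $B_r\KK$. The closed ball of
radius $r/4$ about $\Phi_{t,K}(\z)$ lies in $B_r\KK$, so the trajectory
does remain there. Hence $F_s(\z)$ is defined and analytic in $(s,\z)$,
and
\[
|V\circ\Phi_{t,H_s}-V\circ\Phi_{t,K}|\le LM|st| .
\]
The integral $\int_0^t(V\circ\Phi_{u,K}-PV)\,du$ is $2\pi$-periodic in
$t$, and is therefore bounded by $2\pi L$. Thus
\[
\Bigl|\int_0^tV\circ\Phi_{u,H_s}\,du-t\,PV\Bigr|
\le2\pi L+\tfrac12LM\sigma t^2 .
\]
Taking the mean and using (\ref{eq:mean}), we find
$|F_s|\le2\pi L+\pi Lr/24$ on $B_{3r/4}\KK$. By Cauchy's estimate,
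$|X_{F_s}|\le C$ on $B_{r/2}\KK$, with $C$ independent of $n$ and $s$.

Take $n$ so large that $C\sigma\le r/4$. By the existence theorem for
analytic differential equations, (\ref{eq:Psi}) defines maps
$\Psi_s:B_{r/4}\KK\to B_{r/2}\KK$ for all $|s|<\sigma$. They are
analytic in $(s,\z)$ and satisfy $|\Psi_s-\Id|\le C|s|$. Being
Hamiltonian flow maps, they are injective and symplectic. They are real
when $s$ and $\z$ are real.

\medskip\noindent\emph{Step 2: a bound on the new Hamiltonian.}
We have
\[
F_s\circ\Phi_{\tau,H_s}
=-\Bigl\langle\int_\tau^{t+\tau}V\circ\Phi_{u,H_s}\,du\Bigr\rangle ,
\]
and differentiating at $\tau=0$ gives
$\{F_s,H_s\}=V-\langle V\circ\Phi_{t,H_s}\rangle$. So
$h=H_s\circ\Psi_s$ satisfies
\begin{equation}\label{eq:dh}
\partial_sh=\bigl(V+\{H_s,F_s\}\bigr)\circ\Psi_s
=\langle V\circ\Phi_{t,H_s}\rangle\circ\Psi_s .
\end{equation}
The right-hand side is bounded by $L$. As $h=K$ at $s=0$ and $QK=0$, we
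obtain
\begin{equation}\label{eq:bound}
|h-K|\le L|s|,\qquad|Qh|\le2L|s|\qquad\text{on }B_{r/4}\KK .
\end{equation}

\medskip\noindent\emph{Step 3: $Qh$ vanishes to order $n+1$ at $s=0$.}
In this step $n$ is fixed and no bounds are needed. We work with
functions of $(s,\z)$ that are analytic near $\{0\}\times B_{r/4}\KK$.
If $g$ is such a function and $g=K$ at $s=0$, then $A_g$ acts on these
functions and commutes with multiplication by $s$. We write $\OO(s^m)$
for a function divisible by $s^m$, and for an operator all of whose
values are divisible by $s^m$. If two such Hamiltonians differ by
$\OO(s^m)$, then so do their flows, by Gronwall's inequality, and hence
so do their averaging operators.

Since $\Psi_s$ is symplectic,
$\Phi_{t,H_s}\circ\Psi_s=\Psi_s\circ\Phi_{t,h}$. By (\ref{eq:mean}),
equation (\ref{eq:dh}) therefore reads
\begin{equation}\label{eq:dh2}
\partial_sh=A_h^n(V\circ\Psi_s).
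\end{equation}
Suppose that $Qh=\OO(s^m)$ with $1\le m\le n$, and put $g=Ph$. Then:
\begin{itemize}
\item $A_h=A_g+\OO(s^m)$, because $h=g+\OO(s^m)$;
\item $QA_g=QP+\OO(s)=\OO(s)$, because $g=K+\OO(s)$;
\item $A_g$ commutes with $Q$, because the flows of $g$ and $K$ commute.
\end{itemize}
Together with $Q^2=Q$, these give
\[
QA_h^n=QA_g^n+\OO(s^m)=(QA_g)^n+\OO(s^m)=\OO(s^m).
\]
By (\ref{eq:dh2}), $\partial_sQh=\OO(s^m)$, and so $Qh=\OO(s^{m+1})$.
The case $m=1$ holds by (\ref{eq:bound}), and we conclude that
$Qh=\OO(s^{n+1})$.

\medskip\noindent\emph{Step 4: the Schwarz lemma.}
Fix $\z\in B_{r/4}\KK$. The function $s\mapsto Qh/s$ is analytic in
$|s|<\sigma$, is bounded by $2L$, and has a zero of order at least $n$
at the origin. Hence
\[
|Qh|\le2L|s|\,(|s|/\sigma)^n .
\]
Now choose $n=\lfloor c/\eps\rfloor$, which is large when $\eps$ is
small. Then $\sigma=ec/n\ge e\eps$, so at $s=\eps$ we have
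\[
|Qh|\le2L\eps\,e^{-n}\le2eL\eps\,e^{-c/\eps}.
\]
The functions $G=P(h-K)/\eps$ and $R=e^{c/\eps}Qh$, evaluated at
$s=\eps$, satisfy (\ref{eq:nf}) and the stated bounds.
\end{proof}

The persistence of balance in \cite{CR} follows from the statement of
the theorem, without computing any term of the normal form.

\begin{corollary}
Let $\KK$ and $V=V(\q)$ be as in theorem \ref{thm}, and let a solution
of (\ref{eq:model}) lie in $\KK$ for $0\le\tau\le T$, where
$T\le e^{c/(2\eps)}$. If $\p=-\eps J_2\nabla V(\q)+\OO(\eps^2)$ at
$\tau=0$, then the same holds uniformly for $0\le\tau\le T$.
\end{corollary}

\begin{proof}
Solving (\ref{eq:Psi}) backwards from $s=\eps$ defines
$\z_\eps=\Psi_\eps^{-1}(\z)$ within $C\eps$ of $\KK$. On $B_{r/8}\KK$,
Cauchy's estimate bounds the derivatives of $G$, $R$ and
$(\Psi_\eps-\Id)/\eps$. Since $dK(\z_\eps)/d\tau=e^{-c/\eps}\{K,R\}$,
the quantity $\|\p_\eps\|^2$ changes by only $\OO(e^{-c/(2\eps)})$.

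The flow of $G$ commutes with that of $K$, so it preserves the set
$\{\p={\bf0}\}$ of equilibria of $K$. The momentum component of $X_G$
is therefore $\OO(\|\p\|)$, and
\[
\dot\p_\eps=J_2\p_\eps+\OO(\eps\|\p_\eps\|+\eps^2),\qquad
\dot\q_\eps=\OO(\|\p_\eps\|+\eps).
\]
As $D\Psi_\eps=I+\OO(\eps)$, it follows that
\[
J_2\p-\eps\nabla V(\q)=\dot\p=J_2\p_\eps+\OO(\eps\|\p_\eps\|+\eps^2).
\]
So balance up to $\OO(\eps^2)$ is equivalent to $\p_\eps=\OO(\eps^2)$,
and we have shown that this condition persists.
\end{proof}

\section{Particle methods for the shallow-water equations}
\label{particles}

For $N$ particles of mass $\delta$ with an even shape function $\psi$
on $\mathbb{R}^2$, the Hamiltonian considered in \cite{CR} is
$K+\eps V$ with
\[
K=\frac12\sum_i\p_i^T\p_i,\qquad
V=\frac\delta2\sum_{i,j}\psi(\q_i-\q_j),
\]
and with one copy of $J$ for each particle. All the particles have the
same inertial period. For analytic $\psi$, theorem \ref{thm} with
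$d=4N$ therefore gives the $N$-particle normal form
\cite[Theorem 3.1]{CR}.

The exponent can be read off. Suppose that $\psi$ and $\nabla\psi$ are
analytic and bounded in the strip $\|\operatorname{Im}{\bf x}\|<2r$, as
they are for a Gaussian, and use the norm
$|\z|=\max_i\max_t\|\Phi_{t,K}\z_i\|$. For one particle,
$\|\Phi_{t,K}(\p,{\bf0})\|\le\sqrt5\,\|\p\|$, so we may take
$M=\sqrt5\,\delta N\sup\|\nabla\psi\|$. Thus $c$ depends on $N$ only
through the total mass $\delta N$. The constant $C$ and the admissible
range of $\eps$ may still depend on $N$.

\section{Summary and outlook}\label{summary}

We have obtained the exponentially accurate normal form from the single
transformation (\ref{eq:Psi}). Its size is controlled by comparing
trajectories with inertial circles over $n$ periods. Its order of
accuracy comes from the identity $QA_g^n=(QA_g)^n$, and the Schwarz
lemma combines these two facts.

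The constants depend on $V$ only through $r$, $L$ and $M$. The theorem
therefore holds uniformly for potentials that depend on $\eps$ or on a
time step, provided these bounds are uniform; this is the form needed
in backward error analysis. We have not optimised $c$. It would be
interesting to know whether another weight in (\ref{eq:Psi}) gives the
exponents of \cite{Treschev}.

\section*{Appendix. Compact sets that are not invariant}

If an orbit of $K$ leaves the domain of $V$, then one cannot average
over it, and the proof in \cite{CR} does not apply. On such orbits the
perturbation can instead be removed exactly by Moser's homotopy method
\cite{Moser}. Nothing above depends on this extension.

\begin{proposition}
Let $\KK\subset\mathbb{R}^d$ be any compact set, and let $V$ be
analytic in $B_r\KK$ and real at real points. Then for some $c>0$ and
all small $\eps>0$, (\ref{eq:nf}) holds on a fixed real neighbourhood
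of $\KK$, with a smooth symplectic $\Psi_\eps=\Id+\OO(\eps)$ and with
smooth $G$ and $R$ bounded independently of $\eps$.
\end{proposition}

\begin{proof}
All points are now real, and $\OO(\cdot)$ bounds hold on compact sets
with any fixed number of derivatives. Modify $V$ at distances greater
than $3r/4$ from $\KK$ so that it is smooth with compact support. The
function $\rho(\z)=\max_t\dist(\Phi_{t,K}\z,\KK)$ is continuous and
constant on orbits of $K$. Theorem \ref{thm} applies, with radius
$r/4$, to the compact invariant set $\{\rho\le r/2\}$. Choose smooth
cut-offs $\chi_1,\chi_2$ such that
\begin{itemize}
\item $\chi_1=1$ on $\{\rho\le r/3\}$, and $\chi_1$ is supported in
$\{\rho<r/2\}$;
\item $\chi_2=1$ on $\{\rho\le r/8\}$, and $\chi_2$ is supported in
$\{\rho<r/4\}$.
\end{itemize}
Replacing $\chi_2$ by $P\chi_2$, we may assume $\{\chi_2,K\}=0$. (If
$\{\rho\le r/2\}$ is empty, both cut-offs are zero and $c$ is
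arbitrary.)

Using $\chi_1F_s$ in place of $F_s$ in (\ref{eq:Psi}), for
$0\le s\le\eps$, gives a global symplectic map $\Psi'=\Id+\OO(\eps)$.
For small $\eps$ it agrees on $\{\rho\le r/4\}$ with the map of the
theorem. Thus $H_\eps\circ\Psi'=K+\eps V'$, where $V'=\OO(1)$ is
supported in a fixed ball, and
\[
H_\eps\circ\Psi'=Z+\eps f,\qquad
Z=K+\eps\chi_2G+e^{-c/\eps}\chi_2R,\qquad f=(1-\chi_2)V'.
\]
The Hamiltonian $Z$ has the required form, and $f$ is supported in a
fixed compact set $S\subset\{\rho\ge r/8\}$. It remains to remove $f$
near $\KK$.

Choose a smooth $b\ge0$ which vanishes within distance $r/16$ of $\KK$
and is positive at distances of at least $r/8$. By compactness we can
scale $b$ so that $\int_0^{2\pi}b\circ\Phi_{t,K}\,dt\ge2$ on $S$. Let
$\eta$ be smooth, with $\eta(0)=1$ and $\eta=0$ on $[1,\infty)$. For
$0\le\lambda\le1$, put $Z_\lambda=Z+\lambda\eps f$ and
\[
W_\lambda=-\int_0^{2\pi}
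\eta\Bigl(\int_0^tb\circ\Phi_{u,Z_\lambda}\,du\Bigr)\,
f\circ\Phi_{t,Z_\lambda}\,dt=\OO(1).
\]
Differentiating along the flow of $Z_\lambda$ shows that, wherever
$b=0$,
\[
\{W_\lambda,Z_\lambda\}=f-
\eta\Bigl(\int_0^{2\pi}b\circ\Phi_{u,Z_\lambda}\,du\Bigr)\,
f\circ\Phi_{2\pi,Z_\lambda}.
\]
The last term vanishes for small $\eps$. Indeed, a trajectory segment
of duration $2\pi$ that ends in $S$ is $\OO(\eps)$-close to a full
orbit of $K$ through $S$, so the argument of $\eta$ is at least $1$.

Define symplectic maps $\Theta_\lambda=\Id+\OO(\eps)$ by
$\partial_\lambda\Theta_\lambda=\eps X_{W_\lambda}\circ\Theta_\lambda$
and $\Theta_0=\Id$. Points within $r/32$ of $\KK$ stay in $\{b=0\}$,
and at such points
\[
\partial_\lambda(Z_\lambda\circ\Theta_\lambda)
=\eps\bigl(f+\{Z_\lambda,W_\lambda\}\bigr)\circ\Theta_\lambda=0 .
\]
Hence $H_\eps\circ\Psi'\circ\Theta_1=Z$ on this neighbourhood. Its
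image under $\Psi'\circ\Theta_1$ lies where $V$ was not modified, so
$\Psi'\circ\Theta_1$ is the required change of coordinates.
\end{proof}

\end{document}
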